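\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title[Negative-power equations in the plane]{Radial symmetry of proper solutions\\ of negative-power equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
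\begin{document}
\begin{abstract}
We prove that, for every $p>0$, a global solution of $\Delta u=u^{-p}$ in the
plane which tends to infinity is radially symmetric. No growth bound,
asymptotic profile, or energy condition is assumed. For $p<1$ the solution may
have a zero set, so the elliptical solutions of the obstacle problem have no
counterpart in the singular Alt--Phillips problem. For $p>1$, which includes
the MEMS equation, every nonradial solution grows at least linearly. This rate
is sharp, and it follows that bounded solutions have a single interior
touchdown profile.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
The symmetry problem for the equation
\begin{equation}\label{eq:main}
 \Delta u=u^{-p}\quad\text{in }\{u>0\}\subset\R^2,\qquad p>0,
\end{equation}
is to determine which global solutions are radial. By a \emph{global solution} we mean a nonnegative function $u\in C^1(\R^2)$ which solves~\eqref{eq:main} classically in its positivity set. If $p\ge1$ we require $u>0$ everywhere. We call $u$ \emph{proper} if $u(z)\to\infty$ as $|z|\to\infty$.

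Global solutions are the blow-up limits at touchdown for electrostatic MEMS membranes, where $p=2$, and at rupture for thin films~\cite{EGG,DWW,MW}. For $p<1$ the equation is the singular Alt--Phillips free boundary problem~\cite{AP}. There are always solutions of one variable, so symmetry requires a condition at infinity. Guo and Wei~\cite{GW} characterized the positive radial solutions by asymptotic conditions, which include convergence of $|z|^{-2/(1+p)}u$ to a specified constant. This leaves the question whether the limiting value of $u$ alone forces symmetry, as constant boundary values do in a disc~\cite{GNN}. At $p=0$ it does not: $1+(x^2+3y^2)/8$ is a proper solution.

We answer the question affirmatively for every $p>0$. The main difficulty is a solution which resembles a function of one variable at large scales, while the floor of its valley rises to infinity arbitrarily slowly. Compactness alone cannot exclude such a solution. We do so by estimates whose errors are summable over dyadic scales. The exponents $p=1/3$ and $p=1$ are logarithmic cases and need separate arguments.

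\subsection{Notation}
Write $z=x+iy=re^{i\varphi}$, $s=\log r$, and
\begin{equation}\label{eq:exponents}
 \gamma=\frac2{1+p},\qquad \alpha=\gamma-1\in(-1,1),\qquad \lambda=\gamma^{-\gamma}.
\end{equation}
The equation is invariant under $u\mapsto u_R=R^{-\gamma}u(R\,\cdot)$, and $\lambda|z|^\gamma$ solves it off the origin. Let $U$ be the solution of
\[
 U''+U'/r=U^{-p},\qquad U(0)=1,\quad U'(0)=0.
\]
Put $F(t)=t^{1-p}/(1-p)$ for $p\ne1$, $F(t)=\log t$ for $p=1$, and
\[
 H=F(u)-\tfrac12|\nabla u|^2,\qquad Q=(u_x-iu_y)^2,\qquad M(r)=\sup_{B_r}u .
\]
The mean of $g$ over the disc $B_r$ is $(g)_r$, and $\norm g_{q,r}=((|g|^q)_r)^{1/q}$.

\subsection{Symmetry}
\begin{theorem}\label{thm:main}
Let $p>0$. Every proper global solution of~\eqref{eq:main} is radially symmetric about some point $z_0$. If it is positive, then for some $m>0$
\begin{equation}\label{eq:radial}
 u(z)=m\,U\bigl(m^{-1/\gamma}|z-z_0|\bigr).
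\end{equation}
\end{theorem}

Conversely, every nonzero radial solution is proper, since $r\partial_ru$ is nondecreasing and eventually positive. Thus the hypothesis is necessary as well as sufficient. For $p<1$ the zero set of a proper solution is empty, a point, or a closed disc.

\subsection{Growth and touchdown profiles}
\begin{theorem}\label{thm:gap}
A global solution has the form~\eqref{eq:radial} in each of the following cases:
\begin{enumerate}
\item $p>1$ and $\liminf_{R\to\infty}M(R)/R=0$;
\item $p=1$ and $\limsup_{R\to\infty}M(R)/R<\infty$.
\end{enumerate}
\end{theorem}

The first condition is sharp. For $p>1$ the solution of one variable with minimum $m$ has asymptotic slope $(-2F(m))^{1/2}$, which can be any positive number.

\begin{corollary}\label{cor:touchdown}
Let $p>1$, and let $u_j$ be uniformly bounded positive solutions of $\Delta u=u^{-p}$ in $B_1$. Suppose that $u_j$ attains its minimum $m_j$ at $z_j\in B_{1/2}$ and that $m_j\to0$. Then $m_j^{-1}u_j(z_j+m_j^{1/\gamma}z)\to U(|z|)$ in $C^2_{\mathrm{loc}}(\R^2)$.
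\end{corollary}

We do not classify the solutions which fail to be proper, and we make no assertion in higher dimensions.

\subsection{Related results}
The closest earlier theorem is that of Guo and Wei~\cite{GW}, who pass from the assumed leading asymptotics to an expansion at infinity and then use moving planes. Proposition~\ref{prop:symmetry} is a planar statement of that type. We prove it by a compactness argument in the manner of Simon~\cite{Simon}, followed by the isoperimetric argument of Lions~\cite{Lions}. The new point in Theorems~\ref{thm:main} and~\ref{thm:gap} is that the leading asymptotics are a conclusion.

Stable solutions and solutions of finite Morse index are studied in~\cite{Meadows,MW,DG}. In the plane every positive global solution has infinite index~\cite{MW}, so those results do not apply here. D\'avila, Wang, and Wei~\cite{DWW} prove the sharp H\"older estimate for $p>1$ in all dimensions. Lemma~\ref{lem:holder} is a planar pointwise form of their estimate, for which we give a direct proof. Lemma~\ref{lem:modica} is a version of Modica's inequality~\cite{Modica} for unbounded solutions. The identity~\eqref{eq:W} and the argument for the level-set bound~\eqref{eq:level} are taken from Hu, Long, Tao, Wu, and Zou~\cite[proof of Theorem~1.13]{HLTWZ}.

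At $p=0$ the equation is the obstacle problem. Its global solutions were classified by Sakai~\cite{Sakai} in the plane and by Eberle, Figalli, and Weiss~\cite{EFW} in general, and every ellipse is the zero set of a proper solution. Much less is known for the Alt--Phillips problem. See the discussion in~\cite{JMSTX}, where a Monge--Amp\`ere analogue is solved.

\subsection{Organization and conventions}
Section~\ref{sec:prelim} collects the conservation laws and local estimates. Section~\ref{sec:blowdown} classifies blow-downs and derives symmetry from a radial blow-down. Sections~\ref{sec:above}, \ref{sec:one}, and~\ref{sec:below} treat $p>1$, $p=1$, and $p<1$. Theorem~\ref{thm:main} is assembled in Section~\ref{sec:final}.

The letters $c,C$ denote positive constants whose values can vary. When a point is taken as center, $B_r$, $M(r)$, means, and norms refer to that point. We write $u_e=e\cdot\nabla u$ for $e\in\R^2$.

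\section{Conservation laws and local estimates}\label{sec:prelim}
\subsection{Gradient bounds}
A global solution is subharmonic in $\R^2$ and real analytic where it is positive. For a positive solution in $B_{2r}$, testing with cutoffs gives
\begin{equation}\label{eq:cutoff}
 \int_{B_r}u^{-p}\le CM(2r),\qquad \int_{B_r}|\nabla u|^2\le CM(2r)^2 .
\end{equation}

\begin{lemma}\label{lem:modica}
If $u$ is proper and $m=\min u$, then $H\ge F(m)$.
\end{lemma}
\begin{proof}
Let $\mu$ be the Riesz measure of $u$. The Riesz decomposition in $B_\rho(z)$, with the gradient bound for positive harmonic functions, gives for large $|z|$
\[
 |\nabla u(z)|\le\frac{2u(z)}\rho+C\int_{B_\rho(z)}\frac{\dd\mu(\zeta)}{|z-\zeta|}.
\]
For each $\delta>0$ the density of $\mu$ is at most $\delta$ outside a compact set. The last term is therefore at most $C\delta\rho+o(1)$ as $|z|\to\infty$. Taking $\rho=(u(z)/\delta)^{1/2}$ shows that $|\nabla u|^2=o(u)$.

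Hence $P=-H-\eps u$ attains its maximum for each $\eps>0$. Suppose that $\nabla u\ne0$ at a maximum point. There $u>0$, and $\nabla P=0$ says that $u^{-p}+\eps$ is an eigenvalue of $D^2u$. Then $\Delta P=|D^2u|^2-u^{-2p}-\eps u^{-p}>0$, which is impossible. So $\nabla u=0$ at that point, and $\max P\le-F(m)$. Let $\eps\downarrow0$.
\end{proof}

For $p<1$ put
\[
 v=(\gamma\alpha)^{1/2}u^{1/\gamma},\qquad
 E=\begin{cases}1-|\nabla v|^2&\text{in }\{v>0\},\\ 1/(1-\alpha)&\text{in }\{v=0\}.\end{cases}
\]
In the positivity set one has
\begin{equation}\label{eq:v}
 v\Delta v=\alpha E,\qquad E=H/F(u).
\end{equation}

\begin{lemma}\label{lem:v}
Let $p<1$ and let $u$ be proper. Then $E\ge0$, the function $v$ is $1$-Lipschitz, and in the sense of distributions on $\R^2$,
\begin{equation}\label{eq:vsquare}
 \Delta u=u^{-p}\one_{\{u>0\}},\qquad \Delta(v^2/2)=1-(1-\alpha)E .
\end{equation}
\end{lemma}
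\begin{proof}
Lemma~\ref{lem:modica} gives $E\ge0$, so $v$ is $1$-Lipschitz and subharmonic. The identities hold in $\{v>0\}$. For a regular value $t>0$, compute the Riesz masses of $\{v<t\}$ as fluxes. Those of $u$ and $v^2$ are $Ct^\alpha$ and $2t$ times that of $v$, and tend to zero as $t\downarrow0$. Thus $\Delta u$ and $\Delta(v^2)$ do not charge the zero set.
\end{proof}

The next lemma selects points with small slope, as in Ekeland's principle~\cite{Ekeland}.

\begin{lemma}\label{lem:ekeland}
Let $p\ge1$ and let $u$ be proper. At least one of the following holds.
\begin{enumerate}
\item $M(R)=o(R)$ if $p>1$, and $M(R)=O(R)$ if $p=1$.
\item There are points $z_j$ with $r_j=u(z_j)\to\infty$ and $\sup_{B_{r_j}(z_j)}|\nabla u|\le Cr_j^{1-p}+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $u\ge c|z|$ near infinity, then $\Delta u\le C|z|^{-p}$. The circular means of $u$ then obey the bounds in~(1), and so does $M$, by subharmonicity.

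Otherwise choose $|\zeta_j|\to\infty$ with $\delta_j=2u(\zeta_j)/|\zeta_j|\to0$, and let $z_j$ minimize $u(z)+\delta_j|z-\zeta_j|$. Then $|z_j-\zeta_j|\le|\zeta_j|/2$, so $r_j\to\infty$. The functions $w_j=u(z_j+r_j\,\cdot)/r_j$ satisfy
\[
 w_j(0)=1,\qquad w_j\ge1-\delta_j|z|,\qquad \Delta w_j=r_j^{1-p}w_j^{-p}.
\]
Harnack's inequality and the gradient estimate for $w_j-1+4\delta_j$ in $B_4$ give~(2).
\end{proof}

\subsection{The stress tensor}
Put $T=(\frac12|\nabla u|^2+F(u))\operatorname{Id}-\nabla u\otimes\nabla u$. Its trace is $2F(u)$, and $\dv T=0$ where $u>0$. For a positive solution this gives
\begin{equation}\label{eq:hopf}
 \partial_{\bar z}Q=2\partial_zF(u),\qquad \Delta(H+u_x^2)=2\partial_x^2F(u).
\end{equation}
The second identity follows from $T_{22}=H+u_x^2$ and $\partial_y^2T_{22}=\partial_x^2T_{11}$.

\begin{lemma}\label{lem:stress}
Let $u$ be a positive or proper global solution, and let $\psi$ be a linear combination of $u_x,u_y,\partial_\varphi u$. For all large $r$ and all $e\in\R^2$,
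\begin{equation}\label{eq:wronskian}
 \int_{\partial B_r}(\psi\,\partial_ru_e-u_e\,\partial_r\psi)=0 .
\end{equation}
If $u$ is proper and $t>\min u$ is a regular value, then, with $\nu$ the outer normal,
\begin{equation}\label{eq:pohozaev}
 \int_{\{u=t\}}|\nabla u|^2\,z\cdot\nu=4\int_{\{u<t\}}\bigl(F(t)-F(u)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
First, $\dv T=0$ in distributions on $\R^2$. If there is a zero set, $T$ is continuous and vanishes on it. For a test field $X$, the boundary term on a regular level $\{u=t\}$ is
\[
 F(t)\int_{\{u<t\}}\dv X-\frac12\int_{\{u=t\}}|\nabla u|^2X\cdot\nu ,
\]
which tends to zero with $t$ by the proof of Lemma~\ref{lem:v}. Integrating $\dv(Tz)=2F(u)$ now gives~\eqref{eq:pohozaev}.

We also have $\int_{\partial B_r}e\cdot T\nu=0$, for $u$ and for its compositions with rigid motions. Differentiating along a group of motions gives
\[
 \int_{\partial B_r}\bigl((\dv Y)\,e\cdot\nu-\psi_e\partial_ru-u_e\partial_r\psi\bigr)=0,\qquad Y=\psi\nabla u .
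\]
Any field which is smooth near the circle satisfies $\int(\dv Y)\,e\cdot\nu=\int\partial_eY\cdot\nu$, as one sees by extending it to the disc. This proves~\eqref{eq:wronskian}.
\end{proof}

\subsection{Two local estimates}
Since $|Q|=|\nabla u|^2$, Morrey's inequality reads
\begin{equation}\label{eq:morrey}
 M(r)\le u(0)+C_q\,r\norm Q_{q,r}^{1/2},\qquad q>1.
\end{equation}

\begin{lemma}\label{lem:CZ}
Let $1<q<\infty$ and $R=2^nr$, $n\ge1$. If $\partial_{\bar z}f=\partial_zG$ in $B_R$, with $f\in L^1$ and $G\in L^q$, then
\begin{align}
 \norm f_{q,r}&\le C_q\Bigl(\norm f_{1,R}+\sum_{k=1}^n\norm G_{q,2^kr}\Bigr),\label{eq:CZ1}\\
 \norm{f-(f)_r}_{q,r}&\le C_q\Bigl(2^{-n}\norm f_{1,R}+\sum_{k=1}^n2^{-k}\norm G_{q,2^kr}\Bigr).\label{eq:CZ2}
\end{align}
\end{lemma}
\begin{proof}
Let $\mathcal B=\partial_z\partial_{\bar z}^{-1}$ be the Beurling transform. It has kernel $-1/(\pi z^2)$ and is bounded on $L^q$. Let $G_1$ be the restriction of $G$ to $B_{2r}$, and $G_k$ its restriction to $B_{2^kr}\setminus B_{2^{k-1}r}$ for $2\le k\le n$. Then $h=f-\sum\mathcal BG_k$ is holomorphic in $B_R$, and $\norm{\mathcal BG_1}_{q,r}\le C\norm G_{q,2r}$. In $B_r$, for $k\ge2$,
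\[
 |h|+R|\nabla h|\le C(\norm f_{1,R}+\norm G_{q,R}),\qquad
 |\mathcal BG_k|+2^kr|\nabla\mathcal BG_k|\le C\norm G_{q,2^kr}.
\]
Both estimates follow by summation.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $w$ be Lipschitz in $B_8$, with $0\le w\le K$ and $\Delta(w^2)$ bounded. Put $f=|\Delta(w^2/2)-1|+\bigl||\nabla w|^2-1\bigr|$, and suppose that
\[
 \sup_{z\in B_8}\int_{B_8}f(\zeta)\log\frac{32}{|z-\zeta|}\dd\zeta\le\delta .
\]
Then $|w^2-L^2|\le C_K\delta$ in $B_4$ for an affine function $L$ with $|\nabla L|=1$.
\end{lemma}
\begin{proof}
We may assume that $\delta$ is small. Solve $\Delta k=1$ in $B_8$ with boundary values $w^2/2$. The difference $w^2/2-k$ is $O(\delta)$ in $L^\infty$ by the Green formula, and hence in $H^1$ by testing its equation. The derivatives of $k$ are bounded in $B_7$. Since $|\nabla(w^2/2)|^2-w^2=w^2(|\nabla w|^2-1)$, the function $P=|\nabla k|^2-2k$ is $O(\delta)$ in $L^1(B_7)$.

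The function $h=4\partial_z^2k$ is holomorphic, and
\[
 \Delta P=|h|^2-1,\qquad \Delta^2P=4|h'|^2 .
\]
The second identity gives $|h-h(0)|^2\le C\delta$ in $B_6$. By the first, the harmonic function $|h(0)|^2-1+2\Re(\overline{h(0)}(h-h(0)))$ equals $\Delta P+O(\delta)$ there. The mean value property with a smooth radial kernel shows that it is $O(\delta)$ in $B_5$. Thus $|h(0)|=1+O(\delta)$ and $h=h(0)+O(\delta)$ in $B_4$.

After a rotation, $k=y^2/2+c_0+c_1x+c_2y+O(\delta)$ in $C^1(B_4)$, and so $P=c_1^2+c_2^2-2c_0-2c_1x+O(\delta)$. Therefore $c_1=O(\delta)$ and $2c_0=c_2^2+O(\delta)$. Take $L=y+c_2$.
\end{proof}

\section{Blow-downs and symmetry}\label{sec:blowdown}
\subsection{The two possible profiles}
The positive periodic solutions of the angular equation below are known to be constant unless $p=3$; see~\cite{MW}. We give an argument which also removes the exceptional family.

\begin{proposition}\label{prop:blowdown}
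Suppose that $p\ge1$ and $M(R)=O(R^\gamma)$, or that $p<1$ and $u$ is proper. Then one of the following holds.
\begin{enumerate}
\item $|z|^{-\gamma}u(z)\to\lambda$ as $|z|\to\infty$.
\item $p<1$, and every sequence $R\to\infty$ has a subsequence along which $v(Rz)/R\to|e\cdot z|$ locally uniformly, for some unit vector $e$.
\end{enumerate}
\end{proposition}
\begin{proof}
The functions $u_R$, $R\ge1$, are bounded in $W^{1,2q}_{\mathrm{loc}}$ for some $q>1$. For $p<1$ this follows from Lemma~\ref{lem:v}. For $p\ge1$, \eqref{eq:cutoff} bounds $\nabla u_R$ in $L^2_{\mathrm{loc}}$ and $F(u_R)$ in some $L^q_{\mathrm{loc}}$, and we apply~\eqref{eq:hopf} and~\eqref{eq:CZ1}.

Write $u=r^\gamma\omega(s,\varphi)$. For large $s$,
\[
 \omega_{ss}+2\gamma\omega_s+\gamma^2\omega+\omega_{\varphi\varphi}=\omega^{-p}.
\]
This gives the cylindrical form of Weiss's monotonicity formula~\cite{Weiss}:
\[
 \frac{\mathrm d}{\mathrm ds}\int_0^{2\pi}\Bigl(\frac{\omega_\varphi^2-\omega_s^2-\gamma^2\omega^2}2+F(\omega)\Bigr)\dd\varphi=2\gamma\int_0^{2\pi}\omega_s^2\dd\varphi .
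\]
The averages of the energy over unit intervals are bounded above, so $\omega_s$ is square integrable at infinity. Every locally uniform limit of $u_R$ therefore has the form $r^\gamma\Phi(\varphi)$. Where $\Phi>0$ the convergence is smooth and $\Phi''+\gamma^2\Phi=\Phi^{-p}$. The measures $\Delta u_R$ are locally bounded, so $\Phi>0$ almost everywhere by Fatou's lemma.

\emph{Profiles with a zero.} On an interval of positivity, $\frac12\Phi'^2+\frac12\gamma^2\Phi^2-F(\Phi)$ is constant. For $p\ge1$ this prevents $\Phi$ from tending to zero. For $p<1$ the constant is nonnegative, by letting $\Phi\to0$, and nonpositive, by Lemma~\ref{lem:modica}. By~\eqref{eq:v}, the limit of $v(R\,\cdot)/R$ is then harmonic with unit gradient in the corresponding sector. Being homogeneous of degree one, it is linear, and the sector is a half-plane. The zero set is null, so the limit is $|e\cdot z|$.

\emph{Positive profiles.} Put $V=\Phi^{1/\gamma}$, $S=V^2+V'^2$, and $k=V(V''+V)$. The equation becomes $k+\alpha S=1/\gamma$, and $S'=2kV'/V$. Hence $kV^{2\alpha}$ is constant, and it is positive by evaluation at a minimum of $V$. Differentiating $(V^2)''+4V^2=2k+2S$ shows that $\chi=(V^2)'$ solves
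\[
 \chi''+\bigl(4-2(1-\alpha)k/V^2\bigr)\chi=0 .
\]
Suppose that $\Phi$ is not constant. By Sturm comparison, the zeros of $\chi$ are more than $\pi/2$ apart. They are simple, so $\Phi'$ has exactly two zeros on the circle.

The function $\Phi'$ is a periodic eigenfunction of $-\partial_\varphi^2-p\Phi^{-p-1}$. So are the components $\psi_1,\psi_2$ of $\nabla(r^\gamma\Phi)$ on the unit circle, both with eigenvalue $\alpha^2$. The argument of $\psi_1+i\psi_2$ is $\varphi+\arctan(V'/V)$, with derivative $k/S>0$. Thus $\psi_1,\psi_2$ are independent and have two zeros each. Periodic eigenfunctions with exactly two zeros belong to the second or third eigenvalue, counted with multiplicity~\cite[Chapter~8, Theorem~3.1]{CL}. It follows that $\Phi'$ lies in the span of $\psi_1,\psi_2$. However, \eqref{eq:wronskian} with $\psi=\partial_\varphi u$ gives in the limit $(\alpha-\gamma)\int\Phi'\psi_i=0$ for $i=1,2$. This is a contradiction, and hence $\Phi=\lambda$.

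The continuous function $\min_\varphi\omega(s,\varphi)$ has no limit points other than $0$ and $\lambda$. It therefore converges, and the same alternative holds for all limits.
\end{proof}

\subsection{Symmetry from a radial profile}
\begin{proposition}\label{prop:symmetry}
If a global solution satisfies $|z|^{-\gamma}u(z)\to\lambda$, then it is radial about some point.
\end{proposition}
\begin{proof}
By interior estimates, $\omega\to\lambda$ with all derivatives. For large $s$, the functions $u_x,u_y,\partial_\varphi u$ solve
\[
 \psi_{ss}+\psi_{\varphi\varphi}+p\omega^{-p-1}\psi=0,\qquad p\omega^{-p-1}\to1-\alpha^2,
\]
and $e^{-\alpha s}\nabla u\to\gamma\lambda(\cos\varphi,\sin\varphi)$. Since $\alpha<1$, we can fix
\[
 \max\{1,\gamma\}<\sigma<\sqrt{3+\alpha^2}.
\]

\emph{Choice of the center.} For integers $j\ge j_0$, with $j_0$ large, let $\delta_j$ be the minimum over $\xi\in\R^2$ of the norm of $\partial_\varphi u-\xi\cdot\nabla u$ in $L^2((j,j+2)\times S^1,\mathrm ds\dd\varphi)$. Let $\xi_j$ be the minimizer. Then $\delta_j=O(e^{\gamma j})$, and comparison on the overlap gives
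\begin{equation}\label{eq:xi}
 |\xi_{j+1}-\xi_j|\le Ce^{-\alpha j}(\delta_j+\delta_{j+1}).
\end{equation}
We claim that $\delta_j=O(e^{-\sigma j})$. Otherwise take a sequence of $n$ with $e^{\sigma n}\delta_n\to\infty$, and let $j=j(n)$ maximize $e^{-\sigma|j-n|}\delta_j$. Then $j\to\infty$ and $\delta_i\le e^{\sigma|i-j|}\delta_j$ for all $i\ge j_0$. By~\eqref{eq:xi} and $\sigma>|\alpha|$, a subsequence of
\[
 \delta_j^{-1}(\partial_\varphi u-\xi_j\cdot\nabla u)(j+s,\varphi)
\]
converges locally smoothly on $\R\times S^1$ to a solution of
\[
 \psi_{ss}+\psi_{\varphi\varphi}+(1-\alpha^2)\psi=0,\qquad|\psi|\le Ce^{\sigma|s|}.
\]
On $(0,2)\times S^1$ the limit has norm one and is orthogonal to $e^{\alpha s\pm i\varphi}$.

A Fourier mode of order $k\ge2$ has rates $\pm(k^2-1+\alpha^2)^{1/2}$ and is excluded by the growth bound. Rigid motions preserve area, so
\[
 \int_{\R^2}(\partial_\varphi u-\xi_j\cdot\nabla u)\,\chi(e^{-\gamma j}u)=0\qquad(\chi\in C_c^\infty(0,\infty)).
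\]
In the limit this excludes the mode of order zero. By~\eqref{eq:wronskian}, the remaining modes satisfy $\psi_s=\alpha\psi$. Orthogonality then gives $\psi=0$, a contradiction. The claim is proved.

It follows that $\xi_j=\xi+O(e^{-(\sigma+\alpha)j})$ for some $\xi$. The function $\partial_\varphi u-\xi\cdot\nabla u$ is the angular derivative of $u$ about some point. With that point as origin, interior estimates give
\begin{equation}\label{eq:angular}
 |\partial_\varphi u|+r|\nabla\partial_\varphi u|\le Cr^{-\sigma}.
\end{equation}

\emph{The isoperimetric deficit.} For $t>m=\min u$ put
\[
 A(t)=|\{u<t\}|,\qquad I(t)=\int_{\{0<u<t\}}u^{-p},\qquad
 D(t)=I(t)^2-8\pi\int_m^t\tau^{-p}A(\tau)\dd\tau .
\]
Since $\Delta u>0$ in $\{u>0\}$, the critical points there form a null set. Thus $D$ is locally absolutely continuous and $D(m+)=0$. For almost every $t$ we have $I=\int_{\{u=t\}}|\nabla u|$ and $A'=\int_{\{u=t\}}|\nabla u|^{-1}$. The Cauchy--Schwarz and isoperimetric inequalities give
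\begin{equation}\label{eq:deficit}
 D'=2t^{-p}(IA'-4\pi A)\ge0 .
\end{equation}
By~\eqref{eq:pohozaev}, $D=I^2-2\pi\int_{\{u=t\}}|\nabla u|^2z\cdot\nu$. Let $\bar u$ be the circular mean of $u$, and let $t=\bar u(R)$ with $R$ large. We have $\bar u'\sim\gamma\lambda r^\alpha$ and $\bar u''=O(r^{\alpha-1})$. By~\eqref{eq:angular}, $\{u=t\}$ is a radial graph on which
\[
 r=R\bigl(1+O(R^{-\sigma-\gamma})\bigr),\qquad \nabla u=\bar u'(R)\bigl(z/r+O(R^{-\sigma-\gamma})\bigr).
\]
The leading terms in $D$ cancel, and $D(t)=O(R^{\gamma-\sigma})\to0$. Hence $D\equiv0$.

Equality in~\eqref{eq:deficit} shows that some regular level is a circle on which $|\nabla u|$ is constant. By uniqueness for the analytic Cauchy problem, $u$ is radial near this circle. The set $\{u>0\}$ has no bounded component, by the maximum principle, and is therefore connected. By analyticity, the angular derivative about the center of the circle vanishes in this set. It also vanishes on the zero set, so $u$ is radial.
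\end{proof}

\section{Exponents above one}\label{sec:above}
In this section $p>1$ and $q=p/(p-1)$. Since $|F(u)|^q$ is a multiple of $u^{-p}$, \eqref{eq:cutoff} gives
\begin{equation}\label{eq:Fq}
 \norm{F(u)}_{q,r}\le C\bigl(M(2r)/r^2\bigr)^{1/q}.
\end{equation}

\subsection{The growth gap}
\begin{lemma}\label{lem:holder}
A bounded positive solution in $B_R$ satisfies
\[
 M(r)\le C_p\bigl(u(0)+r^\gamma+rM(R)/R\bigr),\qquad0<r\le R.
\]
\end{lemma}
\begin{proof}
Put $\eps=M(R)/R$, $\chi(r)=u(0)+r^\gamma+\eps r$, and $K=\sup_{r\le R}M(r)/\chi(r)$. Let $r=2^{-j}R$ with $j\ge2$. Apply~\eqref{eq:CZ1} in $B_{R/2}$, using~\eqref{eq:cutoff}, \eqref{eq:Fq}, and $\chi(2^kr)\le2^k\chi(r)$. The result is
\[
 \norm Q_{q,r}\le C\eps^2+C\bigl(K\chi(r)/r^2\bigr)^{1/q}.
\]
Since $r^{1-1/q}=(r^\gamma)^{1-1/(2q)}$, \eqref{eq:morrey} gives $M(r)\le C(1+K^{1/(2q)})\chi(r)$. This is trivial for $r\ge R/4$, and extends to the other radii by monotonicity. Thus $K\le C(1+K^{1/(2q)})$, and $K\le C_p$.
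\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
In the first case let $R\to\infty$ in Lemma~\ref{lem:holder}, along a sequence with $M(R)/R\to0$. This gives $M(r)=O(r^\gamma)$. In the second case that bound is the hypothesis. Propositions~\ref{prop:blowdown} and~\ref{prop:symmetry} show that $u$ is radial. A positive radial solution is determined by its central value, which gives~\eqref{eq:radial}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:touchdown}]
Apply Lemma~\ref{lem:holder} in $B_{1/2}(z_j)$. Since $r\le r^\gamma$ there, the rescaled functions lie between $1$ and $C(1+|z|^\gamma)$. They are precompact in $C^2_{\mathrm{loc}}$. Every limit has minimum one at the origin and equals $U(|z|)$ by Theorem~\ref{thm:gap}.
\end{proof}

\subsection{Proper solutions}
\begin{proposition}\label{prop:above}
If $p>1$ and $u$ is proper, then $\liminf_{R\to\infty}M(R)/R=0$.
\end{proposition}
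\begin{proof}
We may assume the second alternative of Lemma~\ref{lem:ekeland}. By Lemma~\ref{lem:modica}, $|\nabla u|^2\le-2F(\min u)$. Take $z_j$ as center. Then $M(\rho)\le C\rho$ for $\rho\ge r_j$, with $C$ independent of $j$. Letting $n\to\infty$ in~\eqref{eq:CZ2} and using~\eqref{eq:Fq}, we obtain
\[
 \norm{Q-(Q)_\rho}_{q,\rho}\le C\rho^{-1/q},\qquad\rho\ge r_j .
\]
Dyadic summation gives $\norm Q_{q,2^kr_j}\le|(Q)_{r_j}|+Cr_j^{-1/q}=:\theta_j$ for all $k\ge0$, and $\theta_j\to0$. By~\eqref{eq:morrey}, $\liminf M(R)/R\le C\theta_j^{1/2}$. This lower limit does not depend on the center, so it is zero.
\end{proof}

\section{The exponent one}\label{sec:one}
Let $p=1$ and let $u$ be proper. Lemma~\ref{lem:modica} gives $|\nabla u|^2\le2\log(u/\min u)$, and therefore $Q=O(\log|z|)$. For a solution of one variable, $H$ is the logarithm of the height of the valley. We show that the averages of $H$ are nearly independent of the scale once the slope is large.

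Fix a smooth radial probability density $\theta$, supported in $B_1$ and positive on $\overline B_{1/2}$, and put $\theta_r=r^{-2}\theta(\cdot/r)$. Taking any point $z_0$ as center, define
\[
 b(r)=2+\norm Q_{4,r},\qquad Z(r)=\log r-\int H\theta_r .
\]

\begin{lemma}\label{lem:increment}
There is an absolute constant $C$ such that, for $r\ge u(z_0)$,
\begin{equation}\label{eq:increment}
 |2Z(r)-b(r)|\le C\log b(r),\qquad |Z(2r)-Z(r)-\log2|\le Cb(r)^{-7/6}.
\end{equation}
\end{lemma}
\begin{proof}
Both quantities are scale invariant. We may take $z_0=0$, $r=1$, and $u(0)\le1$.

\emph{Oscillation of $Q$.} For $R\ge1$, \eqref{eq:morrey} and~\eqref{eq:cutoff} bound the mean of $u/R+R/u$ over $B_R$ by $Cb(2R)^{1/2}$. Hence
\begin{equation}\label{eq:logu}
 \norm{\log(u/R)}_{16,R}\le C\log b(2R).
\end{equation}
Put $b_k=b(2^k)$ and $\Lambda_k=\sum_{i\ge0}2^{-i}\log b_{k+i}<\infty$. Use~\eqref{eq:CZ2} with $G=2\log(u/2^k)$ and $n\to\infty$. It gives
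\[
 \norm{Q-(Q)_{2^k}}_{4,2^k}\le C\Lambda_k .
\]
Since $\Lambda_{k+1}\le2\Lambda_k$, we obtain $|b_{k+1}-b_k|\le C\Lambda_k$ and $b_k\le b_0+C2^k\Lambda_0$. Thus $\Lambda_0\le C+2\log(b_0+C\Lambda_0)$, which implies $\Lambda_0\le C\log b_0$. It follows that $b_k\le C2^kb_0$, that $\Lambda_k\le C(k+\log b_0)$, and that
\begin{equation}\label{eq:Qosc}
 \norm{Q-(Q)_1}_{4,2^k}\le C(k+1)(k+\log b_0).
\end{equation}
Together with~\eqref{eq:logu}, this proves the first estimate in~\eqref{eq:increment}. It proves the second when $b_0$ is bounded. Assume from now on that $b_0$ is large, and rotate so that $(Q)_1=-a^2$, $a>0$. Then $a^2\asymp b_0$, and
\begin{equation}\label{eq:Qa}
 \norm{Q+a^2}_{4,R}\le C\log^2a\quad(1\le R\le8a),\qquad |u_x|\le|Q+a^2|/a .
\end{equation}
For the last bound, note that both factors $u_x-iu_y\pm ia$ of $Q+a^2$ have modulus at least $|u_x|$, and one has modulus at least $a$.

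\emph{The next term of $Q$.} Put $w=u/a$, so that $\Delta(w^2/2)=|\nabla w|^2+a^{-2}$. For $1\le R\le a$, Lemma~\ref{lem:flat} applies to $\widetilde w=w(R\,\cdot)/R$ with $\delta=Ca^{-2}\log^2a$. Since $\widetilde w(0)\le1/a$, the resulting affine function has $|L(0)|\le Ca^{-1}\log a$. Test $\partial_x(\widetilde w^2-L^2)$ against $L$ times a cutoff and use~\eqref{eq:Qa}. This gives $|L_x|\le C\delta$. Therefore
\[
 \bigl|\widetilde w-|y|\bigr|\le Ca^{-1}\log a\quad\text{in }B_1.
\]
Use this bound where $|y|\ge a^{-4/5}$. On the remaining strip use H\"older's inequality and~\eqref{eq:logu}. We find
\begin{equation}\label{eq:logw}
 \norm{\log w-\log|y|}_{2,R}\le C(a^{-3/5}+a^{-7/20})\log a\le Ca^{-1/3},\qquad1\le R\le a .
\end{equation}
Now $\partial_{\bar z}(Q+a^2+2\log|y|)=2\partial_z(\log w-\log|y|)$. Apply~\eqref{eq:CZ2} with $q=2$, inner radius $4$, and outer radius in $(a/2,a]$. With the real constant $c_1=2(\log|y|)_1$, we obtain
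\begin{equation}\label{eq:Qnext}
 Q=-a^2-2\log|y|+c_1+O(a^{-1/3})\quad\text{in }L^2(B_4).
\end{equation}
Where $\Re Q\le-a^2/2$, one has $u_y^2\ge a^2/2$ and $|u_x|\le|\Im Q|/a$. Elsewhere $|u_x|\le2|Q+a^2|^2/a^3$ by~\eqref{eq:Qa}. Also $|\nabla u|^2=2u_x^2-\Re Q$. Thus~\eqref{eq:Qa} and~\eqref{eq:Qnext} give, in $L^2(B_4)$,
\begin{equation}\label{eq:wx}
 w_x=O(a^{-7/3}),\qquad|\nabla w|^2=1+a^{-2}(2\log|y|-c_1)+O(a^{-7/3}).
\end{equation}

\emph{The increment.} Let $\Psi(t)=\frac12t^2\log t-\frac34t^2$. Then
\[
 \Delta\Psi(w)=|\nabla w|^2\log w+a^{-2}(\log w-1).
\]
By~\eqref{eq:logw} and~\eqref{eq:wx}, $\log u-\Delta\Psi(w)$ differs from an integrable function of $y$ alone by $O(a^{-7/3})$ in $L^1(B_4)$. The Newtonian potential $\zeta$ with $\Delta\zeta=\theta_2-\theta_1$ is supported in $B_2$. A function of $y$ integrates to zero against $\zeta_{xx}$. Hence~\eqref{eq:hopf} gives
\[
 \int(H+u_x^2)(\theta_2-\theta_1)=2\int\zeta_{xx}\log u
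 =-2\int\Psi'(w)\,w_x\,\Delta\zeta_x+O(a^{-7/3}).
\]
The function $w$ is bounded in $B_4$, so the right side is $O(a^{-7/3})$. The term with $u_x^2$ is $O(a^{-8/3})$. This proves the second estimate.
\end{proof}

\begin{proposition}\label{prop:one}
If $p=1$ and $u$ is proper, then $M(R)=O(R)$.
\end{proposition}
\begin{proof}
For a center $z_0$ put $\rho_k=2^ku(z_0)$ and $Z_k=Z(\rho_k)$. By Lemma~\ref{lem:increment}, the increments of $Z_k$ are bounded. Once $Z_k$ exceeds an absolute constant, all later increments are at least $\frac12\log2$, and the sum of the later errors in~\eqref{eq:increment} is bounded by an absolute constant. Consequently
\begin{equation}\label{eq:Zupper}
 Z_k\le\max\{Z_0,0\}+k\log2+C,
\end{equation}
and $Z_k-k\log2$ is bounded if $b(\rho_k)$ is unbounded.

Suppose that $M(R)\ne O(R)$. With the origin as center, $b(\rho_k)$ is unbounded by~\eqref{eq:morrey}, so $\int H\theta_{\rho_k}$ is bounded. The function $H$ is bounded below. Hence the means of $|H|$ over large discs about the origin are bounded, and there is $C_u$ such that
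\[
 \limsup_{r\to\infty}\int H(z)\,\theta_r(z-z_0)\dd z\le C_u\qquad\text{for every }z_0 .
\]
Take as center a point $z_j$ from Lemma~\ref{lem:ekeland}. There $b(r_j)\le C$, and so $Z_0\le C$. By~\eqref{eq:Zupper}, $\int H\theta_{\rho_k}\ge\log r_j-C$ for every $k$. Thus $\log r_j\le C_u+C$, contrary to $r_j\to\infty$.
\end{proof}

\section{Exponents below one}\label{sec:below}
In this section $p<1$, so $0<\alpha<1$. The value $\alpha=1/2$ corresponds to $p=1/3$.

\begin{proposition}\label{prop:below}
A proper solution cannot satisfy the second alternative of Proposition~\ref{prop:blowdown}.
\end{proposition}

Assume throughout the section that it does. We derive incompatible bounds for
\[
 N(r)=\int_{B_r}E .
\]
By~\eqref{eq:vsquare} and the form of the blow-downs, $N(r)=o(r^2)$. Fix a nonnegative radial function $\eta\in C_c^\infty(\{1<|z|<2\})$ with $\int\eta(t)\dd t/t=1$. The identities for $v$ and $E$ are preserved by the rescalings $v(z_0+r\,\cdot)/r$, for which we keep the same letters.

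\subsection{The lower bound}
\begin{lemma}\label{lem:lower}
As $r\to\infty$, the quotient of $N(r)$ by $r\int_1^rt^{-2\alpha}\dd t$ tends to infinity.
\end{lemma}
\begin{proof}
Fix $K>0$ and rescale about the origin by a large factor $r$. By properness, $\mu:=K/r\le v\le3$ on the support of $\eta$. Put $W=E/v$. Since $\alpha\int\eta W=\int v\Delta\eta\to\int|y|\Delta\eta>0$, we have
\begin{equation}\label{eq:Wmass}
 c\le\int\eta W\le C,
\end{equation}
with constants independent of $K$. If $\alpha>1/2$, this gives $\int_{B_2}E\ge c\mu$, which suffices.

Let $\alpha\le1/2$. Testing $\Delta v=\alpha W\ge0$ with $\eta\min(v,t)$ gives $\int_{\{v<t\}}\eta|\nabla v|^2\le Ct$. By~\eqref{eq:Wmass}, also $\int_{\{v<t\}}\eta E\le Ct$. Adding the two,
\begin{equation}\label{eq:level}
 \int_{\{v<t\}}\eta\le Ct .
\end{equation}
Bochner's formula applied to $vW=1-|\nabla v|^2$ gives the identity of~\cite{HLTWZ},
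\begin{equation}\label{eq:W}
 -\dv(v^{2\alpha+2}\nabla W)=v^{2\alpha+1}\bigl(2|D^2v|^2+\alpha W^2\bigr).
\end{equation}
Test it with $\eta\chi(v)$, where $\chi(t)=\int_t^4\tau^{-2\alpha}\dd\tau$. The field
\[
 v^{2\alpha+2}\nabla(\eta\chi(v))=v^{2\alpha+2}\chi(v)\nabla\eta-\eta v^2\nabla v
\]
has divergence $O(v)$, because $v^{2\alpha}\chi(v)\le4$. Hence $\int\eta\chi(v)v^{2\alpha+1}W^2\le C\int_{B_2}E$. By~\eqref{eq:Wmass} and Cauchy--Schwarz,
\[
 c\le\int_{B_2}E\cdot\int\frac{\eta}{\chi(v)v^{2\alpha+1}} .
\]
Sum~\eqref{eq:level} over dyadic values of $v\ge\mu$. The last integral is at most $C\mu^{-2\alpha}$ for $\alpha<1/2$, and at most $C/(\mu\log(4/\mu))$ for $\alpha=1/2$. In the original variables, $N(2r)$ is at least $cK^{2\alpha}r^{2-2\alpha}$ and $cKr\log(4r/K)$, respectively. Since $K$ is arbitrary, the lemma follows.
\end{proof}

\subsection{An identity at a flat scale}
Put
\[
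 J(r)=\int\eta(t)N(rt)\frac{\mathrm dt}t,\qquad\text{so that}\quad N(r)\le J(r)\le N(2r).
\]
Write $\kappa(z)=\eta'(|z|)/|z|$. For the rescaling of $v$ by the factor $r$, define
\[
 \cD=\int\bigl(\eta|\nabla v|^2+\kappa v^2\bigr).
\]
Differentiation of $J$ gives the first formula below. For the second, integrate the term $\kappa v^2$ by parts in the radius, and compute the flux of $v^2$ from~\eqref{eq:vsquare}:
\begin{equation}\label{eq:DJ}
 r^2\int\eta E=rJ'(r),\qquad r^2\cD=2(1-\alpha)J(r)-rJ'(r).
\end{equation}
Here $\int\eta E$ refers to the rescaled function. These formulas hold about any center for which the rescaled function is positive on the support of $\eta$.

Consider such a rescaling, and suppose that
\begin{equation}\label{eq:small}
 v(0)^2+\int_{B_8}E\le\eps,
\end{equation}
where $\eps$ is small. Put $\Lambda=\log(1/\eps)$. Since $E$ is bounded, Lemma~\ref{lem:flat} applies with $\delta=C\eps\Lambda$. After a rotation, we have in $B_4$
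\[
 |v^2-L^2|\le d^2,\qquad L=y-y_1,\quad|y_1|\le2d,\quad d=C(\eps\Lambda)^{1/2}.
\]
The function $g=|L|-v$ therefore satisfies
\begin{equation}\label{eq:g}
 |g|\le\min\{d,d^2/|L|\},\qquad\int_{B_4}|g|\le C\eps\Lambda^2,\qquad\int_{B_4}g^2\le Cd^3 .
\end{equation}

Call $\ell\in(0,d]$ \emph{admissible} if every segment $\{x\}\times[-1,1]$ with $1/2\le|x|\le2$ meets $\{v\le\ell\}$. The value $\ell=d$ is always admissible. Given an admissible $\ell$, let $(x,y_0(x))$ be the lowest such point on each segment, and put $y_0(x)=y_1$ for $|x|<1/2$. Then $|y_0-y_1|\le2d$. Write $\varsigma=\sgn(y-y_0(x))$.

\begin{lemma}\label{lem:identity}
Let $\ell$ be admissible. Let $\Theta$ be concave and nondecreasing on $[0,\infty)$, with $\Theta(t)=t$ for $t\le\ell$. Then
\begin{equation}\label{eq:identity}
\begin{split}
 \cD={}&\int\eta E\Bigl(\Theta'(v)-2\alpha\frac{\Theta(v)}v\Bigr)
 +\int\eta\bigl(1-\Theta'(v)\bigr)|\nabla v-\varsigma e_2|^2\\
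 &+O\bigl((d+\Theta(3))\,\eps\Lambda^2\bigr),
\end{split}
\end{equation}
with a constant depending only on $p$ and $\eta$. The second integral is nonnegative.
\end{lemma}
\begin{proof}
We have
\[
 v^2=L(2v\sgn L-L)+g^2,\qquad L\kappa=\eta_y-y_1\kappa,\qquad 2v\sgn L-L=L-2g\sgn L.
\]
Moreover $\int L\kappa=0$, since $\eta$ vanishes at the origin, and $-\int L\eta_y=\int\eta$. By~\eqref{eq:g},
\begin{equation}\label{eq:Dfirst}
 \cD=\int\eta(1+|\nabla v|^2)+2\int v\,\eta_y\sgn L+O(d\eps\Lambda^2).
\end{equation}
Put $\Pi(t)=t-\Theta(t)$. Split the first integral using $1=\Pi'(v)+\Theta'(v)$, and the second using $v=\Pi(v)+\Theta(v)$.

In the part with $\Pi$ we may replace $\sgn L$ by $\varsigma$ at a cost $O(d^3)$. Indeed they differ only where $|L|\le2d$, and there $v+|\eta_y|\le Cd$. Integrate by parts on vertical lines. There is no boundary term, since $\eta\Pi(v)=0$ at $(x,y_0(x))$. This part becomes
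\[
 \int\eta\,\Pi'(v)\bigl(1+|\nabla v|^2-2\varsigma v_y\bigr),
\]
which is the second integral in~\eqref{eq:identity}.

For the part with $\Theta$, test $\Delta v=\alpha E/v$ with $\eta\Theta(v)$. This gives
\[
 \int\eta\Theta'(v)(1+|\nabla v|^2)=\int\eta E\Bigl(\Theta'(v)-2\alpha\frac{\Theta(v)}v\Bigr)-2\int\Theta(v)\nabla v\cdot\nabla\eta .
\]
It remains to estimate $\int\Theta(v)\nabla g\cdot\nabla\eta$. If $\widehat\Theta$ is a primitive of $\Theta$, this equals
\[
 \int\bigl(\Theta(v)-\Theta(|L|)\bigr)\eta_y\sgn L+\int\bigl(\widehat\Theta(v)-\widehat\Theta(|L|)\bigr)\Delta\eta .
\]
The last integrand is $O(\Theta(3)|g|)$. In the first integral, the strip $|L|\le2d$ contributes $O(d^3)$. Off that strip, $v\ge|L|/2$ and $|\eta_y|\le C|L|$. Since $t\Theta'(t)\le\Theta(t)$, the integrand there is again $O(\Theta(3)|g|)$. Now use~\eqref{eq:g}.
\end{proof}

\subsection{The height of the valley at the exponent one third}
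For $\alpha=1/2$ the admissible value $d$ is too large to give the exact logarithmic rate. We improve it by reading~\eqref{eq:identity} as an upper bound at smaller scales.

\begin{lemma}\label{lem:height}
Let $\alpha=1/2$. Suppose that~\eqref{eq:small} holds and that $v>0$ for $1/8\le|z|\le4$. Then $\ell=C_1\eps$ is admissible for a fixed constant $C_1$.
\end{lemma}
\begin{proof}
First we show that any rescaling as in Lemma~\ref{lem:identity} satisfies
\begin{equation}\label{eq:Dupper}
 \cD\le C\eps^{6/5}.
\end{equation}
Take $\ell=d$ and $\Theta(t)=\min(t,\sqrt d)$. The first integral in~\eqref{eq:identity} is nonpositive. The second is taken over a set where $|L|\ge\sqrt d/2$ and $\varsigma=\sgn L$. In a disc of radius $|L|/4$ about such a point, $v\asymp|L|$ and
\[
 \Delta g+\frac\alpha v(\nabla|L|+\nabla v)\cdot\nabla g=0 .
\]
The interior gradient estimate and~\eqref{eq:g} give $|\nabla g|\le Cd^2/L^2$. The second integral is thus $O(d^{5/2})$, and~\eqref{eq:Dupper} follows. If $\eps$ is not small, \eqref{eq:Dupper} still holds, because $\cD\le C$ by~\eqref{eq:DJ}.

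Now let $1/4\le|z_0|\le3$ and $E(z_0)\ge1/2$. Denote by $N_0,J_0$ the functions $N,J$ centered at $z_0$. Interior $C^{1,1/2}$ estimates for~\eqref{eq:v} give $E\ge1/4$ in $B_{cv(z_0)}(z_0)$. Hence
\begin{equation}\label{eq:bump}
 v(z_0)^2\le CN_0(v(z_0)).
\end{equation}
In particular $v(z_0)^2\le C\eps$ is small. By~\eqref{eq:DJ}, \eqref{eq:Dupper}, and~\eqref{eq:bump},
\[
 (J_0(r)/r)'\ge-C\bigl(N_0(8r)/r^2\bigr)^{6/5},\qquad v(z_0)\le r\le1/64 .
\]
At $r=1/64$ we have $J_0(r)/r\le64\eps$. As long as $J_0(\rho)\le65\eps\rho$ on $[r,1/64]$, we have $N_0(\rho)\le65\eps\rho$ on $[r,1/8]$, and integration gives
\[
 J_0(r)/r\le64\eps+C\eps(\eps/r)^{1/5}.
\]
By continuity, the bound $J_0(r)\le65\eps r$ persists down to $r=\max\{v(z_0),K\eps\}$, for a large fixed $K$. If $v(z_0)>K\eps$, then~\eqref{eq:bump} gives $v(z_0)^2\le C\eps v(z_0)$. In either case $v(z_0)\le C_1\eps$.

Thus $|\nabla v|^2>1/2$ wherever $v>C_1\eps$ and $1/4\le|z|\le3$. Suppose that $v>C_1\eps$ on a segment $\{x\}\times[-1,1]$ with $1/2\le|x|\le2$. Move the segment by the flow of $\nabla v$ for time $1/4$. It stays in that annulus and becomes a curve on which $v\ge1/8$. Its endpoints remain on opposite sides of the line $L=0$, where $v\le d$. This is a contradiction.
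\end{proof}

\subsection{The upper bound}
\begin{proof}[Proof of Proposition~\ref{prop:below}]
Put $j(s)=e^{-2s}J(e^s)$ and $j^*(s)=\max_{t\ge s}j(t)$. Then $j>0$ for large $s$, and $j\to0$. Rescale about the origin by $r=e^s$. Since $N(r)\to\infty$, \eqref{eq:small} holds with $\eps=Cj^*(s)$ for large $s$. By~\eqref{eq:DJ},
\begin{equation}\label{eq:Dj}
 \int\eta E=j'+2j,\qquad\cD=-j'-2\alpha j .
\end{equation}
We discard the nonnegative term in~\eqref{eq:identity} and choose $\Theta$ according to $\alpha$. Below, $\delta>0$ depends only on $p$.

\emph{The range $\alpha<1/2$.} Take $\ell=d$ and $\Theta(t)=\min\{t,d^{1-2\alpha}t^{2\alpha}\}$. Then $\Theta'-2\alpha\Theta/t\ge0$ and $\Theta(3)\le Cd^{1-2\alpha}$. Hence
\begin{equation}\label{eq:ode1}
 j'\le-2\alpha j+C\eps^{1+\delta}.
\end{equation}

\emph{The range $\alpha>1/2$.} Take $\ell=d$, $\sigma=\sqrt d$, and $\Theta'(t)=(1-(t/\sigma)^{2\alpha-1})_+$ for $t>d$. Then $\Theta\le\sigma$. For $d<t\le\sigma$,
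\[
 \Theta'-2\alpha\frac\Theta t=1-2\alpha-\frac{d^{2\alpha}}{t\sigma^{2\alpha-1}}\ge1-2\alpha-d^{\alpha-1/2}.
\]
The same lower bound holds for $t<d$, and for $t>\sigma$, where $\Theta$ is constant. Thus $\cD\ge(1-2\alpha)\int\eta E-C\eps^{1+\delta}$, and~\eqref{eq:Dj} gives
\begin{equation}\label{eq:ode2}
 j'\le-j+C\eps^{1+\delta}.
\end{equation}

\emph{The value $\alpha=1/2$.} Take $\ell=C_1\eps$ from Lemma~\ref{lem:height}, and put
\[
 \sigma=\Lambda^{-4},\qquad\tau=\frac1{1+\log(\sigma/\ell)}=\frac1\Lambda+O(\Lambda^{-3/2}).
\]
Let $\Theta(t)=t-\tau t\log(t/\ell)$ on $[\ell,\sigma]$, and let $\Theta$ be constant beyond $\sigma$. Since $\Theta'=\tau\log(\sigma/t)$ on $(\ell,\sigma)$, this function is concave and nondecreasing. It satisfies $\Theta'-\Theta/t\ge-\tau$ and $\Theta\le\sigma$. Hence $\cD\ge-\tau\int\eta E-C\eps\Lambda^{-2}$, and
\begin{equation}\label{eq:ode3}
 j'\le-(1-\Lambda^{-1})j+C\eps\Lambda^{-3/2}.
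\end{equation}

In all three cases $j'(s)<0$ at every large $s$ with $j(s)=j^*(s)$. The maximum defining $j^*(s)$ therefore cannot be attained at a point $t>s$. Thus $j=j^*$, and $\eps=Cj$, for large $s$. Integration of~\eqref{eq:ode1} and~\eqref{eq:ode2} gives $j\le Ce^{-2\alpha s}$ and $j\le Ce^{-s}$, respectively. Inequality~\eqref{eq:ode3} becomes $\Lambda'\ge1-\Lambda^{-1}-C\Lambda^{-3/2}$. It implies $\Lambda\ge s/2$ for large $s$, and then $(\Lambda+\log\Lambda)'\ge1-Cs^{-3/2}$. Therefore $\Lambda\ge s-\log s-C$, and $j\le Cse^{-s}$.

In each case $N(r)\le J(r)\le Cr\int_1^rt^{-2\alpha}\dd t$ for large $r$. This contradicts Lemma~\ref{lem:lower}.
\end{proof}

\section{The full range of exponents}\label{sec:final}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be proper. For $p\ge1$, Propositions~\ref{prop:above} and~\ref{prop:one} verify the hypotheses of Theorem~\ref{thm:gap}. For $p<1$, Propositions~\ref{prop:blowdown} and~\ref{prop:below} give $|z|^{-\gamma}u\to\lambda$, and Proposition~\ref{prop:symmetry} shows that $u$ is radial. If $u$ is positive, uniqueness for the radial initial value problem gives~\eqref{eq:radial}.
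\end{proof}

\end{document}
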